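\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\MCE{\operatorname{MCE}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Tt}{{\mathcal T}}

\begin{document}
\title[Wold decompositions and Toeplitz algebras]{Wold decompositions and\\
the Toeplitz algebras of product systems of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Toeplitz algebras of higher-rank graphs belong to a larger class of
$C^*$-algebras, associated to finitely aligned product systems of graphs over
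quasi-lattice ordered groups. Raeburn and Sims proved that, when the group is
amenable, a representation of such an algebra is faithful as soon as certain
finite products of projections are nonzero.

We give a short proof of their theorem, in full generality, working directly
from the defining relations. The new step is a truncated Wold decomposition
which behaves well under translation in the group. Beyond elementary operator
theory we need only the GNS construction and F{\o}lner's criterion.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Coburn proved that all nonunitary isometries generate the same $C^*$-algebra
\cite{Cob}. His theorem was extended to covariant representations of Nica's
quasi-lattice ordered groups $(G,P)$ by Laca and Raeburn \cite{N,LR}, and to
directed graphs by Fowler and Raeburn \cite{FR}. Raeburn and Sims then proved a
uniqueness theorem for the Toeplitz algebra $\Tt C^*(E)$ of any finitely aligned
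product system $E$ of graphs over $P$, assuming that $G$ is amenable
\cite[Theorem~8.1]{RS}. When $P=\NN^k$, these systems are the finitely aligned
higher-rank graphs in the sense of Kumjian and Pask \cite{KP}.

The proof in \cite{RS} has two substantial parts. The first converts $E$ into a
product system of Hilbert bimodules, so that Fowler's theorem
\cite[Theorem~7.2]{F} can be used to show that the Fock representation is
faithful. The second transfers the expectation onto the diagonal to the given
representation. For this one orthogonalises finite families of range
projections, by an induction, and then constructs further projections which
remove off-diagonal terms without reducing the norm of the diagonal.

Other approaches have appeared since. Fowler's theorem has been reproved and
generalised in \cite{Fl,KL}, and the fixed-point algebra for the coaction of $G$
on $\Tt C^*(E)$ has been analysed directly in \cite{BSV}. Arguments of this kind
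need a faithful expectation and a description of its range. Alternatively, one
can combine a groupoid model \cite{Sp}, an amenability theorem for groupoids
\cite{RW}, and a theorem on the detection of ideals
\cite[Corollary~5.20]{EGL}; one must then still check faithfulness on the
diagonal. For row-finite $k$-graphs, Pangalela has deduced the result from the
Cuntz-Krieger uniqueness theorem \cite{Pan}.

Our proof uses no bimodules, coactions, groupoids or expectations, and no
information about the structure of the diagonal or of the fixed-point algebra.
Let $a(t)$ denote a finite linear combination of the elements $t_\mu t_\nu^*$,
let $s$ be the universal family, and let $S$ be the family of creation operators
on Fock space. For a family $t$ as in the theorem, we show that
\begin{equation}\label{eq:plan}
\|a(s)\|\le\|a(S)\|\le\|a(t)\|,
\end{equation}
and we obtain each inequality by writing down an isometry.

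Both isometries have antecedents. For the second inequality, we use compactness
to find a state whose GNS vector is a vacuum vector; this generates a piece of
the Fock representation, just as a wandering vector generates a shift in
Coburn's theorem. Using states to locate a regular representation is a familiar
device (see \cite{AS} and \cite[Theorem~3.2]{BNRSW}). For the first inequality,
the closest earlier work is that of Skalski and Zacharias \cite[\S2]{SZ}, who
extended Popescu's Poisson transform \cite{Pop} to $k$-graphs. Their von Neumann
inequality gives the first inequality when $P=\NN^k$, and our isometry has the
same general shape as their Poisson kernel. Their kernel, however, is made from
the length function on $\NN^k$ and an alternating sum over the generators, and a
general $P$ has no such structure. We use instead a Wold decomposition
truncated to a finite subset of $G$, and average over a F{\o}lner set. The
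decomposition is related to the partitions of the identity in \cite{LR} and
\cite[Proposition~8.6]{RS}, and the averaging is in the spirit of the
approximation properties of \cite{N,Ex}. What appears to be new is that, if one
truncates in $G$ rather than in $P$, then a single family of wandering subspaces
serves for every base point in the F{\o}lner set.

We fix our notation in \S\ref{prelims}. The uniqueness theorem
(Theorem~\ref{thm:main}) and the whole of its proof are in \S\ref{sec:main}. In
\S\ref{sec:other} we point out that the same proof covers many semigroups in
nonamenable groups.

\section{Preliminaries}\label{prelims}

\subsection{Quasi-lattice ordered groups}
Let $P$ be a countable subsemigroup of a discrete group $G$ with
$P\cap P^{-1}=\{e\}$, and write $g\le h$ when $g^{-1}h\in P$. This partial order
is invariant under left translation. The pair $(G,P)$ is \emph{quasi-lattice
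ordered} if, whenever a finite subset of $G$ has upper bounds in $P$, one of
them is least. For $p,q\in P$ we denote the least upper bound by $p\vee q$, and
write $p\vee q<\infty$ to say that it exists.

Call a subset $M$ of $G$ \emph{$\vee$-closed} if, whenever two elements of $M$
have a least upper bound in $G$, that bound lies in $M$. Every finite set
$K\subset G$ is contained in a finite $\vee$-closed set: take the least upper
bounds of those nonempty subsets of $K$ which have one. An upper bound for an
element of $P$ automatically lies in $P$, so $p\vee q$ is the least upper bound
of $p$ and $q$ in $G$, and by invariance $g(p\vee q)$ is that of $gp$ and $gq$.
Thus for $\vee$-closed $M$, $g\in G$ and $p,q\in P$,
\begin{equation}\label{eq:closed}
gp,\,gq\in M\ \text{ and }\ p\vee q<\infty\quad\Longrightarrow\quad
g(p\vee q)\in M.
\end{equation}

F{\o}lner's criterion \cite{Fol} says that $G$ is amenable if and only if there
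is a net of nonempty finite sets $K_i\subset G$ such that
$|K_ig\mathbin{\triangle}K_i|/|K_i|\to0$ for each $g\in G$. For such a net,
\begin{equation}\label{eq:folner}
|K_ip\cap K_iq|/|K_i|\to1\quad\text{for all $p,q\in P$.}
\end{equation}

\subsection{Product systems of graphs}
We keep the conventions of \cite{RS}. A \emph{product system $E$ of graphs over
$P$} amounts to a countable set $E^1$ of paths, a degree map $d:E^1\to P$, maps
$r,s$ of $E^1$ onto the set $E^0:=d^{-1}(e)$ of vertices which fix each vertex,
and an associative product $\lambda\mu$, defined when $r(\lambda)=s(\mu)$. These
satisfy
\[
s(\lambda\mu)=s(\lambda),\quad r(\lambda\mu)=r(\mu),\quad
d(\lambda\mu)=d(\lambda)d(\mu),\quad
s(\lambda)\lambda=\lambda=\lambda r(\lambda),
\]
and each path of degree $pq$ is in exactly one way a product $\lambda\mu$ with
$d(\lambda)=p$ and $d(\mu)=q$. We write $s_p^{-1}(v)$ for
$s^{-1}(v)\cap d^{-1}(p)$.

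The set $\MCE(\mu,\nu)$ of \emph{minimal common extensions} consists of the paths
of degree $d(\mu)\vee d(\nu)$ which have the form $\mu\alpha=\nu\beta$; it is
empty unless $d(\mu)\vee d(\nu)<\infty$. The system is \emph{finitely aligned}
if all these sets are finite. Until \S\ref{sec:other}, $E$ is a finitely aligned
product system over $P$, and $(G,P)$ is quasi-lattice ordered.

\subsection{Toeplitz-Cuntz-Krieger families}
The following relations are those of \cite[Definition~7.1]{RS}, and we refer to
them by number.

\begin{definition}\label{def:TCK}
A \emph{Toeplitz-Cuntz-Krieger $E$-family} is a family
$t=\{t_\lambda:\lambda\in E^1\}$ of partial isometries in a $C^*$-algebra for
which
\begin{itemize}
\item[(1)] the $t_v$, $v\in E^0$, are pairwise orthogonal projections;
\item[(2)] $t_\lambda t_\mu=t_{\lambda\mu}$ when $r(\lambda)=s(\mu)$;
\item[(3)] $t_\lambda^*t_\lambda=t_{r(\lambda)}$;
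\item[(4)] $\sum_{\lambda\in F}t_\lambda t_\lambda^*\le t_v$ when $p\ne e$ and
$F\subset s_p^{-1}(v)$ is finite;
\item[(5)] $t_\mu^*t_\nu=\sum_{\mu\alpha=\nu\beta\in\MCE(\mu,\nu)}
t_\alpha t_\beta^*$.
\end{itemize}
\end{definition}

By (1) and (2), $t_\lambda t_\mu=0$ when $r(\lambda)\ne s(\mu)$. By (2) and (5),
\[
t_\mu t_\mu^*t_\nu t_\nu^*=\sum_{\gamma\in\MCE(\mu,\nu)}t_\gamma t_\gamma^*,
\]
so the range projections commute. For a finitely supported complex matrix
$a=(a_{\mu,\nu})_{\mu,\nu\in E^1}$ we put
\[
a(t):=\sum_{\mu,\nu}a_{\mu,\nu}t_\mu t_\nu^*.
\]
By (5), these elements form a $*$-algebra, which contains each
$t_\lambda=t_\lambda t_{r(\lambda)}^*$.

The \emph{Toeplitz algebra} $\Tt C^*(E)$ is generated by a universal
Toeplitz-Cuntz-Krieger $E$-family $\{s_\lambda\}$: for each family $t$ there is
a homomorphism $\pi_t$ with $\pi_t(s_\lambda)=t_\lambda$. The elements $a(s)$
are therefore dense in $\Tt C^*(E)$.

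Finally, the \emph{creation operators} $S_\mu$ act on the usual basis of the
Fock space $\ell^2(E^1)$ by
\begin{equation}\label{eq:fock}
S_\mu e_\lambda=\begin{cases}e_{\mu\lambda}&\text{if $r(\mu)=s(\lambda)$}\\
0&\text{otherwise,}\end{cases}
\qquad
S_\mu^*e_\lambda=\begin{cases}e_\alpha&\text{if $\lambda=\mu\alpha$}\\
0&\text{otherwise.}\end{cases}
\end{equation}
We define $a(S)$ as above. Each summand in
$\ell^2(E^1)=\bigoplus_{v\in E^0}\ell^2(r^{-1}(v))$ reduces every $S_\mu$.

\section{The uniqueness theorem}\label{sec:main}

\begin{theorem}[{\cite[Theorem~8.1]{RS}}]\label{thm:main}
Assume that $(G,P)$ is quasi-lattice ordered, that $G$ is amenable, and that $E$
is a finitely aligned product system of graphs over $P$. If a
Toeplitz-Cuntz-Krieger $E$-family $t$ in a $C^*$-algebra $B$ satisfies
\begin{equation}\label{eq:gap}
\prod_{p\in R}\Big(t_v-\sum_{\lambda\in F_p}t_\lambda t_\lambda^*\Big)\ne0
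\end{equation}
for all $v\in E^0$, all finite $R\subset P\setminus\{e\}$ and all finite
$F_p\subset s_p^{-1}(v)$, then $\pi_t:\Tt C^*(E)\to B$ is injective.
\end{theorem}

For $R=\emptyset$ the product means $t_v$. This convention matters only when
$P=\{e\}$, since otherwise we can take $R=\{p\}$ and $F_p=\emptyset$.

We prove the two inequalities in \eqref{eq:plan} separately, beginning with the
one which uses \eqref{eq:gap}. It does not need amenability.

\begin{prop}\label{prop:lower}
If a Toeplitz-Cuntz-Krieger $E$-family $t$ in $B$ satisfies \eqref{eq:gap}, then
$\|a(S)\|\le\|a(t)\|$ for every $a$.
\end{prop}

\begin{proof}
Fix $v\in E^0$. Given a finite subset $F$ of $s^{-1}(v)\setminus\{v\}$, let
$q_F$ be the product \eqref{eq:gap} with $R=d(F)$ and $F_p=F\cap d^{-1}(p)$. Its
factors are commuting projections, so $q_F$ is a nonzero subprojection of $t_v$
which is orthogonal to $t_\lambda t_\lambda^*$ for $\lambda\in F$. Choose a
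state $\omega_F$ of $B$ with $\omega_F(q_F)=1$. Then $\omega_F(t_v)=1$, and
$\omega_F(t_\lambda t_\lambda^*)=0$ for $\lambda\in F$. So a weak$^*$ cluster
point of the net $(\omega_F)$ is a state $\omega$ with $\omega(t_v)=1$ and
$\omega(t_\lambda t_\lambda^*)=0$ for all $\lambda\in s^{-1}(v)\setminus\{v\}$.

Let $\rho$ be the GNS representation of $\omega$, let $\xi$ be its cyclic unit
vector, and put $T_\lambda:=\rho(t_\lambda)$. Since $T_\beta^*T_v=0$ when
$s(\beta)\ne v$, we have
\begin{equation}\label{eq:vacuum}
T_v\xi=\xi\quad\text{and}\quad T_\beta^*\xi=0\ \text{ for all }
\beta\in E^1\setminus\{v\}.
\end{equation}
For $\lambda\in r^{-1}(v)$ put $\xi_\lambda:=T_\lambda\xi$. Then
$T_\mu\xi_\lambda$ is $\xi_{\mu\lambda}$ if $r(\mu)=s(\lambda)$, and is $0$
otherwise. By (5),
\[
T_\mu^*\xi_\lambda
=\sum_{\mu\alpha=\lambda\beta\in\MCE(\mu,\lambda)}T_\alpha T_\beta^*\xi
=\begin{cases}\xi_\alpha&\text{if $\lambda=\mu\alpha$}\\
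0&\text{otherwise,}\end{cases}
\]
because only a term with $\beta=v$ can survive. In particular, for
$\lambda,\mu\in r^{-1}(v)$ the inner product
$(\xi_\lambda\,|\,\xi_\mu)=(T_\mu^*\xi_\lambda\,|\,\xi)$ vanishes unless
$\lambda=\mu\alpha$, and then it is $(\xi\,|\,T_\alpha^*\xi)$. So by
\eqref{eq:vacuum} the $\xi_\lambda$ are orthonormal.

Comparison with \eqref{eq:fock} now shows that $e_\lambda\mapsto\xi_\lambda$
defines an isometry on $\ell^2(r^{-1}(v))$ which intertwines $a(S)$ and
$a(T)=\rho(a(t))$. Hence the restriction of $a(S)$ to $\ell^2(r^{-1}(v))$ has
norm at most $\|a(t)\|$, and $a(S)$ is the direct sum of these restrictions.
\end{proof}

The other inequality holds for every family.

\begin{prop}\label{prop:upper}
If $G$ is amenable and $T$ is any Toeplitz-Cuntz-Krieger $E$-family, then
$\|a(T)\|\le\|a(S)\|$ for every $a$.
\end{prop}

For the proof, we represent the $C^*$-algebra generated by $T$ faithfully and
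nondegenerately on a Hilbert space $\Hh$, so that $\sum_{v\in E^0}T_v=1$
strongly. Let $M$ be a finite $\vee$-closed subset of $G$. For $m\in M$, let
$Q_m$ be the projection onto the wandering subspace
\[
\{h\in\Hh: T_\alpha^*h=0\text{ whenever }\alpha\in E^1\setminus E^0
\text{ and }m\,d(\alpha)\in M\},
\]
and for $m\in G\setminus M$ put $Q_m:=0$. Our Wold decomposition is the
following.

\begin{lemma}\label{lem:wold}
For each $g\in M$, the operators
$D_\lambda:=T_\lambda Q_{gd(\lambda)}T_\lambda^*$, $\lambda\in E^1$, are
pairwise orthogonal projections whose strong sum is $1$.
\end{lemma}

\begin{proof}
Each $T_\alpha^*T_v$ is either $T_\alpha^*$ or $0$, so the projection $T_v$
leaves the range of $Q_m$ invariant, and hence commutes with $Q_m$. It follows
from (3) that $D_\lambda$ is a projection.

Let $\mu\ne\nu$. To see that $D_\mu D_\nu=0$, we may assume that $m:=gd(\mu)$
and $n:=gd(\nu)$ are in $M$. If $\mu\alpha=\nu\beta\in\MCE(\mu,\nu)$, then
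\eqref{eq:closed} gives
\[
m\,d(\alpha)=n\,d(\beta)=g\big(d(\mu)\vee d(\nu)\big)\in M.
\]
Because $\mu\ne\nu$, the paths $\alpha$ and $\beta$ are not both vertices, so
$Q_mT_\alpha=0$ or $T_\beta^*Q_n=0$. Now (5) gives $Q_mT_\mu^*T_\nu Q_n=0$, and
$D_\mu D_\nu=0$.

It remains to show that no nonzero $h\in\Hh$ is killed by every $D_\lambda$. The
finite set $M\cap\{gd(\lambda):T_\lambda^*h\ne0\}$ contains $g$, because
$T_vh\ne0$ for some vertex $v$. Choose $\lambda$ with $T_\lambda^*h\ne0$ such
that $m:=gd(\lambda)$ is a maximal element of this set. If $\alpha\notin E^0$
and $m\,d(\alpha)\in M$, then $m\,d(\alpha)>m$. So $T_\alpha^*T_\lambda^*h$,
which is either $T_{\lambda\alpha}^*h$ or $0$, vanishes by maximality. Thus
$Q_m$ fixes $T_\lambda^*h$, and $(D_\lambda h\,|\,h)=\|T_\lambda^*h\|^2\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $K$ be a nonempty finite subset of $G$. Choose a finite $\vee$-closed set $M$
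which contains $K$, and contains $Kd(\mu)$ and $Kd(\nu)$ whenever
$a_{\mu,\nu}\ne0$. For $g\in M$, define
$V_g:\Hh\to\ell^2(E^1)\otimes\ell^2(G)\otimes\Hh$ by
\[
V_gh:=\sum_{\lambda\in E^1}e_\lambda\otimes e_{gd(\lambda)}\otimes
Q_{gd(\lambda)}T_\lambda^*h.
\]
By Lemma~\ref{lem:wold}, $\|V_gh\|^2=\sum_\lambda(D_\lambda h\,|\,h)=\|h\|^2$.
The pair $(\lambda,gd(\lambda))$ determines $g$, so the isometries $V_g$ have
orthogonal ranges. Hence $V:=|K|^{-1/2}\sum_{g\in K}V_g$ is an isometry too.

Write $1$ for the identity on $\ell^2(G)\otimes\Hh$. If $g$ and $gd(\mu)$ are in
$M$, then \eqref{eq:fock} gives
\begin{equation}\label{eq:intertwine}
\begin{split}
(S_\mu^*\otimes1)V_gh
&=\sum_{s(\alpha)=r(\mu)}e_\alpha\otimes e_{gd(\mu)d(\alpha)}\otimes
Q_{gd(\mu)d(\alpha)}T_\alpha^*T_\mu^*h\\
&=V_{gd(\mu)}T_\mu^*h,
\end{split}
\end{equation}
since $T_\alpha^*T_\mu^*=0$ when $s(\alpha)\ne r(\mu)$. So whenever
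$a_{\mu,\nu}\ne0$,
\[
V^*(S_\mu S_\nu^*\otimes1)V
=\frac1{|K|}\sum_{g,g'\in K}T_\mu V_{gd(\mu)}^*V_{g'd(\nu)}T_\nu^*
=\frac{|Kd(\mu)\cap Kd(\nu)|}{|K|}\,T_\mu T_\nu^*.
\]
Therefore
\[
\Big\|\sum_{\mu,\nu}\frac{|Kd(\mu)\cap Kd(\nu)|}{|K|}\,
a_{\mu,\nu}T_\mu T_\nu^*\Big\|=\|V^*(a(S)\otimes1)V\|\le\|a(S)\|.
\]
The sum is finite, and as $K$ runs through a F{\o}lner net the left-hand side
tends to $\|a(T)\|$ by \eqref{eq:folner}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:upper} to the universal family and
Proposition~\ref{prop:lower} to $t$. For every $a$ we get
\[
\|a(s)\|\le\|a(S)\|\le\|a(t)\|=\|\pi_t(a(s))\|\le\|a(s)\|.
\]
So $\pi_t$ is isometric on a dense subspace, and hence on $\Tt C^*(E)$.
\end{proof}

\begin{remark}
When $P=\NN$ and $E$ is a single loop, a family on $\Hh$ consists of the powers
of one isometry $W$. For $M=\{0,1,\dots,n\}$ and $g=0$, Lemma~\ref{lem:wold} is
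the identity
\[
1=\sum_{j=0}^{n-1}W^j(1-WW^*)W^{*j}+W^nW^{*n},
\]
from which the classical Wold decomposition is obtained by letting $n\to\infty$.
We keep $M$ finite, and so never have to deal with a unitary part. The price is
the shift from $g$ to $gd(\mu)$ in \eqref{eq:intertwine}, and amenability is
used only to average this shift away.
\end{remark}

\section{Semigroups in nonamenable groups}\label{sec:other}

We have used least upper bounds only for pairs of elements of $P$. So our
definitions and proofs apply to \emph{weakly quasi-lattice ordered} groups, in
which one asks only that two elements of $P$ with a common upper bound have a
least one. We can also replace the amenability of $G$ by the existence of a
suitable map into an amenable group. This idea is due to Laca and Raeburn
\cite[Proposition~6.6]{LR}, and versions of it for product systems and
$P$-graphs are in \cite[\S8]{F} and \cite{H}. In our approach it needs no
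further work.

\begin{cor}\label{cor:controlled}
Let $(G,P)$ and $(G',P')$ be weakly quasi-lattice ordered, with $G'$ amenable.
Suppose that $\theta:P\to P'$ is a homomorphism such that
$\theta^{-1}(e)=\{e\}$, and $\theta(p\vee q)=\theta(p)\vee\theta(q)$ whenever
$p\vee q<\infty$. If $E$ is a finitely aligned product system of graphs over $P$
and $t$ is a Toeplitz-Cuntz-Krieger $E$-family satisfying \eqref{eq:gap}, then
$\pi_t$ is injective.
\end{cor}

\begin{proof}
Proposition~\ref{prop:lower} is unaffected. The proofs of Lemma~\ref{lem:wold}
and Proposition~\ref{prop:upper} use three properties of $d$: it is
multiplicative, it takes the value $e$ exactly on $E^0$, and
$d(\gamma)=d(\mu)\vee d(\nu)$ for $\gamma\in\MCE(\mu,\nu)$. The map
$\theta\circ d$ has the same properties. So we can run those proofs with
$\theta\circ d$ in place of $d$ and $G'$ in place of $G$, keeping the sets
$\MCE(\mu,\nu)$ as they are, and we obtain \eqref{eq:plan} as before.
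\end{proof}

\begin{example}
Let $P$ be the monoid of positive words in a free group. Two words have a common
upper bound only when one begins with the other, so
Corollary~\ref{cor:controlled} applies with $(G',P')=(\ZZ,\NN)$ and $\theta$ the
length function.
\end{example}

\end{document}
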